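# Staircase Matrix Models and Combinatorics of Labeled Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the rectangular matrix in Di Francesco's model of bicolored graphs by a block-triangular one, and solve the resulting model for an arbitrary potential and in all genera. It counts bipartite maps with prescribed face degrees whose vertex labels obey an order constraint along the edges. We deduce product formulas extending Tutte's census of slicings and, for bounded face degrees, pure gravity asymptotics in every genus at all positive weights. In particular, hard squares on random quadrangulations never crystallize, contrary to what was expected.

## 1. Introduction

Matrix integrals generate maps sorted by genus [2]. The potential controls the degrees of the faces, and the shape of the matrix controls the weights of the vertices. Di Francesco [1] used a rectangular matrix to count face-bicolored graphs with prescribed vertex degrees. We work with their duals, the bipartite maps with prescribed face degrees and one weight per vertex color. He obtained an all-genus recursion in the size of the matrix and an algebraic system for the planar limit. The latter contains the results of Tutte [3] and Schaeffer [4], and the enumeration of vertex-tricolored triangulations [5]. For bipartite maps, fixed-genus asymptotics and rational parametrizations have since been found [6], as well as recurrences and differential equations [7].

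In these works the vertices carry no interacting degrees of freedom. The simplest interaction is that of hard particles, which may not occupy adjacent vertices. Such models have been solved when the degrees of the *vertices* are controlled, or when no degree is controlled [8,9]. On bipartite cubic maps they have a crystallization transition of Ising type [8]. Sect. 6.2 of [1] proposes hard particles on quadrangulations, where the degrees of the *faces* are fixed, and expects the same transition because the lattice is bipartite. To our knowledge this model has not been solved.

It belongs to a larger family, generated by matrices shaped like a Young diagram, which we call staircase matrices. Féray and Śniady related their moments to characters of the symmetric group [10]. Planar generating functions are known for maps with one face, that is for labeled trees [11–13], and two faces correspond to the covariance of characters [14]. Large characters have also been studied by saddle-point methods [15]. These works do not give the enumeration or the critical behavior of labeled maps with many faces.

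We solve the staircase model with any number $r$ of steps. The case $r=1$ is the one-matrix model of [1], and $r=2$ describes hard particles. We obtain:

- a closed system of $2r$ differential equations for all genera and all face degrees (Theorem 1);
- a planar algebraic system with nonnegative coefficients (Theorem 2);
- product formulas for every distribution of face degrees (Theorem 3);
- asymptotics in every genus, which exclude any phase transition at positive weights (Theorems 4 and 5).

Sect. 2 defines the model. Sect. 3 collects known tools and treats trees as a first application. Sect. 4 gives the all-genus solution and then its planar limit. Sect. 5 studies large maps, and Sect. 6 turns to hard particles.

## 2. Matrix Model Combinatorics

A *bipartite map* is a connected graph cellularly embedded in a closed oriented surface, with black and white vertices, each edge joining the two colors. It is *rooted* if one edge is marked. Fix $r\ge1$. A *labeling* gives each vertex a label in $\{1,\dots,r\}$ so that along every edge

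$$\text{label of the black end}\ \le\ \text{label of the white end}.$$

We attach a weight $t$ to each edge, $g_k$ to each face of degree $2k$, $p_i$ to each black vertex labeled $i$, and $q_j$ to each white vertex labeled $j$. Let $E_h(t)$ be the generating function of rooted labeled maps of genus $h$, and let $E=\sum_hN^{-2h}E_h$.

Let $A$ be a complex matrix made of blocks $A_{ij}$ of size $Np_i\times Nq_j$, with $A_{ij}=0$ for $i>j$. Consider the formal integral

$$Z=\frac{\int dA\;e^{-N{\rm Tr}\left(AA^\dagger/t-\sum_kg_k(AA^\dagger)^k/k\right)}}{\int dA\;e^{-N{\rm Tr}\,AA^\dagger/t}}.\tag{2.1}$$

For $N=1$, Wick's theorem gives

$$Z=\sum_{n\ge0}\frac{t^n}{n!}\sum_{\sigma_\circ,\sigma_\bullet\in\mathfrak S_n}W(\sigma_\circ,\sigma_\bullet)\prod_{\text{cycles }\gamma\text{ of }\sigma_\circ\sigma_\bullet}g_{|\gamma|}.\tag{2.2}$$

The cycles of $\sigma_\circ$ and $\sigma_\bullet$ are the white and black vertices of a possibly disconnected map with $n$ numbered edges. The factor $W$ is the sum of the vertex weights over all its labelings. Formula (2.2) defines $Z$ for arbitrary $p,q$, and $E=t\,\partial_t\log Z$ at $N=1$. By Euler's relation, the substitution

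$$(p,q,g,t)\to(Np,Nq,Ng,t/N)\tag{2.3}$$

turns this series into $N^2E$. We may therefore compute at $N=1$ and restore $N$ afterwards.

For vectors $u,v$ of length $r$ we write $u_{\le i}=u_1+\dots+u_i$, and similarly for other partial sums. The staircase with steps $u,v$ has *corners* and *area*

$$\alpha_i=u_{\le i}+v_{>i}\ \ (0\le i\le r),\qquad \beta_i=u_{\le i}+v_{\ge i}\ \ (1\le i\le r),\qquad S(u,v)=\sum_{i\le j}u_iv_j.\tag{2.4}$$

The corners are equivalently determined by

$$\beta_i-\alpha_{i-1}=u_i,\qquad\beta_i-\alpha_i=v_i,\qquad\sum_i\alpha_i=\sum_i\beta_i.\tag{2.5}$$

We denote by $a_i,b_i$ the corners of the staircase with steps $p,q$.

## 3. Staircase Matrix Models

### 3.1. Reduction to Schur functions

Each coefficient of (2.2) is a polynomial in $p,q$. It is therefore determined by its values at

$$p_i=P_i,\qquad q_j=-Q_j,\qquad P_i,Q_j\text{ positive integers}.\tag{3.1}$$

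Let $\lambda$ be the Young diagram with $P_i$ rows of length $Q_{\ge i}$ for each $i$. Its size is $|\lambda|=-S(p,q)$.

We use Stanley's character formula, proved by Féray, in the form given by Féray and Śniady [10]. Let $\mathcal N^\lambda(\sigma_\circ,\sigma_\bullet)$ count the ways to send white vertices to columns and black vertices to rows so that every edge lands in a box of $\lambda$. For $\pi\in\mathfrak S_n$ with $n\le|\lambda|$,

$$\sum_{\sigma_\circ\sigma_\bullet=\pi}{\rm sgn}(\sigma_\circ)\,\mathcal N^\lambda(\sigma_\circ,\sigma_\bullet)=\frac{|\lambda|!}{(|\lambda|-n)!}\,\frac{\chi^\lambda(\pi)}{\dim\lambda},\tag{3.2}$$

where $\pi$ is completed by fixed points. For $n>|\lambda|$ the sum vanishes, since assignments placing two edges in one box cancel in pairs ([10], Sect. 2.2 of the second paper).

Under (3.1) we have $W=(-1)^n{\rm sgn}(\sigma_\circ)\mathcal N^\lambda$. View the Schur function $s_\lambda$ as a polynomial in the power sums. By (3.2) and the Frobenius formula, (2.2) is the Taylor expansion of $|\lambda|!\,s_\lambda/\dim\lambda$ around $(1,0,0,\dots)$, with increments $(-t)^kg_k$. By homogeneity,

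$$Z=\frac{|\lambda|!}{\dim\lambda}\,(-t)^{|\lambda|}\,s_\lambda\big(g_1-1/t,\,g_2,\,g_3,\dots\big).\tag{3.3}$$

### 3.2. Wronskian methods

The following facts are standard in the theory of the KP hierarchy [16]. We include their short proofs.

All symmetric functions are evaluated at the power sums $(g_1-1/t,g_2,\dots)$, in the ring $\mathbb Q[g]((t))$. Every $s_\mu$ is invertible there, because its leading term is $(-t)^{-|\mu|}\dim\mu/|\mu|!$. Set

$$\dot f=t^2\,df/dt,\qquad\partial_k=k\,\partial/\partial g_k .$$

If $f$ is a ratio of homogeneous symmetric functions, then $\dot f=\partial_1f$, and Euler's identity reads

$$\dot f/t-\sum_kg_k\partial_kf=-(\deg f)\,f.\tag{3.4}$$

We use pseudo-differential operators $G=\sum_jG_jD^j$, with the rule $Df=fD+\dot f$. We write $G_+$ for the part with $j\ge0$, and set

$${\rm res}\,G=G_{-1},\qquad G\langle w\rangle=\sum_{j\ge0}G_j\,(D+w)^j(1).$$

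Thus $G_+$ applied to an invertible function $f$ equals $G\langle\dot f/f\rangle\,f$.

The complete symmetric functions $H_j$ satisfy $\partial_kH_j=H_{j-k}=D^k(H_j)$. For a finite set $I$ of nonnegative integers, let $\tau_I$ be the Wronskian of the $H_i$, $i\in I$, taken in increasing order. By the Jacobi–Trudi formula, $\tau_I=s_\mu$, where $I=\{\mu_l+|I|-l:1\le l\le|I|\}$.

Let $K_I=D^{|I|}-(\dot\tau_I/\tau_I)D^{|I|-1}+\cdots$ be the monic differential operator killing these $H_i$, and let $L_I=K_IDK_I^{-1}$. Then

$$\partial_kK_I=(L_I^k)_+K_I-K_ID^k.\tag{3.5}$$

Indeed, the right side equals $\big((L_I^k)_+-L_I^k\big)K_I$, so both sides are differential operators of order less than $|I|$. They agree on the $H_i$, $i\in I$, whose Wronskian is invertible, hence they are equal. The coefficient of $D^{|I|-1}$ in (3.5) gives

$${\rm res}\,L_I^k=\partial_1\partial_k\log\tau_I.\tag{3.6}$$

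Now take $j\notin I$ and put $f=K_I(H_j)=\pm\tau_{I\cup\{j\}}/\tau_I$ and $w=\dot f/f$. The function $f$ has degree $j-|I|$, and (3.5) gives $\partial_kf=(L_I^k)_+(f)$. Comparing kernels for the first identity below, and using (3.4) for the second, we get

$$K_{I\cup\{j\}}=(D-w)K_I,\qquad\frac wt-\sum_kg_k\,L_I^k\langle w\rangle=|I|-j.\tag{3.7}$$

### 3.3. A first application: labeled trees and positivity

To a staircase with steps $u,v$ we attach the rational function

$$x(\zeta)=\frac{\prod_{i=0}^r(\zeta-\alpha_i)}{\prod_{i=1}^r(\zeta-\beta_i)}.\tag{3.8}$$

Its inverse function generates labeled trees, as is known in other forms [11,13]. Here is a direct derivation.

Give each edge a weight $1/y$, and give the vertices weights $u_i,v_j$. Plane trees with a black root labeled $i$, or a white root labeled $j$, are generated by

$$X_i=u_i+X_iY_{\ge i}/y,\qquad Y_j=v_j+Y_jX_{\le j}/y.\tag{3.9}$$

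Let $m(y)=y^{-1}\sum_{l\le j}X_lY_j$ and $\zeta(y)=y-m(y)$. A pair $l\le j$ satisfies $l\le i$ or $j\ge i$, and it satisfies both exactly when $l\le i\le j$. Summing (3.9) therefore gives

$$\beta_i=X_{\le i}+Y_{\ge i}-m-X_{\le i}Y_{\ge i}/y.$$

The same holds for $\alpha_i$, with $Y_{>i}$ in place of $Y_{\ge i}$. Hence

$$\zeta(y)-\beta_i=\frac{(y-X_{\le i})(y-Y_{\ge i})}y,\qquad\zeta(y)-\alpha_i=\frac{(y-X_{\le i})(y-Y_{>i})}y.\tag{3.10}$$

The product (3.8) now telescopes to $x(\zeta(y))=y$.

Let $F_k(\zeta)$ be the polynomial part of $x(\zeta)^k$ at infinity. Then $F_k(w)$ is the coefficient of $1/\zeta$ in $x(\zeta)^k/(\zeta-w)$. Changing variables to $y$ in this residue yields

$$\sum_{k\ge1}\frac{F_k(w)}{k\,y^k}=-\log\Big(1-\frac{w+m(y)}y\Big).\tag{3.11}$$

Since $m$ has nonnegative coefficients, so does $F_k(w)-w^k$, as a polynomial in $w,u,v$. Define the homogeneous polynomials of degree $k$

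$$\varphi_{k,i}=F_k(\beta_i)-F_k(\alpha_{i-1}),\qquad\psi_{k,i}=F_k(\beta_i)-F_k(\alpha_i).\tag{3.12}$$

We have $\beta^j-\alpha^j=(\beta-\alpha)(\beta^{j-1}+\dots+\alpha^{j-1})$, and the corners are sums of steps. With (2.5), this proves:

**Lemma.** *The polynomials $\varphi_{k,i}-u_i\beta_i^{k-1}$ and $\psi_{k,i}-v_i\beta_i^{k-1}$ have nonnegative coefficients in $u,v$.*

## 4. The one-matrix model: labeled bipartite maps

### 4.1. All-genus solution

We first define an operator version of (3.8), a rational Lax operator in the sense of [17]. For functions $u_i,v_i$ with corners (2.4), set

$$T_i=(D-\beta_i)^{-1}(D-\alpha_{i-1}),\qquad L_0=(D-\alpha_r)T_r\cdots T_1,\qquad L_i=T_iL_{i-1}T_i^{-1},\tag{4.1}$$

$$\Phi_{k,i}=L_i^k\langle\beta_i\rangle-L_{i-1}^k\langle\alpha_{i-1}\rangle,\qquad\Psi_{k,i}=L_i^k\langle\beta_i\rangle-L_i^k\langle\alpha_i\rangle.\tag{4.2}$$

The quantities (4.2) are universal polynomials in $u,v$ and their dot derivatives. They are homogeneous of degree $k$ if each variable and each dot has degree one.

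The partial products $C_j=(D-\alpha_j)T_j\cdots T_1$ obey $C_j=\big(1+v_j(D-\beta_j)^{-1}\big)C_{j-1}$. By induction,

$$C_j=D-v_{>j}+\Big(\sum_{l\le j}v_lu_{\le l}\Big)D^{-1}+O(D^{-2}),$$

since this formula for $C_{j-1}$ gives $(D-\beta_j)^{-1}C_{j-1}=1+u_{\le j}D^{-1}+O(D^{-2})$. Thus

$$L_0=D+S(u,v)D^{-1}+O(D^{-2}).\tag{4.3}$$

We now realize (4.1) by a closed chain of Wronskians. Such chains are known for Hermite polynomials, where they produce rational solutions of Painlevé systems [18]. Here we use them with all couplings $g_k$ present.

Assume (3.1), and let $P=P_{\le r}$ be the number of rows of $\lambda$. Then $s_\lambda=\tau_{I_0}$, where $I_0$ is the union of the $r$ blocks

$$\{P-b_i,\dots,P-a_{i-1}-1\},\qquad1\le i\le r.$$

Just below the $i$-th block lies a gap of length $Q_i$. Let $I_i$ be obtained from $I_0$ by shifting the blocks $1,\dots,i$ up by one. All the $I_i$ have $P$ elements. The sets $I_i'=I_i\cup\{P-a_i\}$ satisfy

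$$I'_{i-1}=I_i\cup\{P-b_i\},\qquad I'_r=(I_0+1)\cup\{0\}.$$

The last relation closes the chain: it gives $\tau_{I'_r}=\tau_{I_0}$ and $K_{I'_r}=K_{I_0}D$.

Define

$$\alpha_i=\partial_1\log\frac{\tau_{I'_i}}{\tau_{I_i}},\qquad\beta_i=\partial_1\log\frac{\tau_{I'_{i-1}}}{\tau_{I_i}}.$$

These are power series in $t$ without constant term, and $\sum\alpha_i-\sum\beta_i=\partial_1\log(\tau_{I'_r}/\tau_{I_0})=0$. By (2.5) they are the corners of a staircase, whose steps we call $u,v$.

The first identity in (3.7) gives

$$(D-\alpha_{i-1})K_{I_{i-1}}=(D-\beta_i)K_{I_i},\qquad K_{I_0}D=(D-\alpha_r)K_{I_r}.$$

Hence $K_{I_i}=T_iK_{I_{i-1}}$, and $L_{I_i}$ is the operator $L_i$ of (4.1). The second identity in (3.7) becomes

$$\frac{\alpha_i}t-\sum_kg_kL_i^k\langle\alpha_i\rangle=a_i,\qquad\frac{\beta_i}t-\sum_kg_kL_i^k\langle\beta_i\rangle=b_i.\tag{4.4}$$

Subtracting the equations for adjacent corners gives the system (4.5) below.

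It remains to express $E$. By (3.3), $\partial_1\log s_\lambda=t\,(E+S(p,q))$. This ratio has degree $-1$, so (3.4), (3.6) and (4.3) give the first formula in (4.6). Taking its dot derivative instead gives the second.

For indeterminate $p,q$, the system (4.5) has a unique solution without constant term. Indeed, $\Phi_{k,i}$ and $\Psi_{k,i}$ are then $O(t^k)$, and the factor $t$ in (4.5) determines each coefficient from the previous ones, as a polynomial in $p,q,g$. The identities (4.6) hold at all the points (3.1), so they hold identically. Finally, the substitution (2.3) changes (4.5) only by dividing the dot derivative by $N$, and multiplies each term of (4.6) by $N^2$. We have proved:

**Theorem 1.** *Let $\dot f=N^{-1}t^2\,df/dt$. The system*

$$u_i=tp_i+t\sum_kg_k\Phi_{k,i},\qquad v_i=tq_i+t\sum_kg_k\Psi_{k,i}\qquad(1\le i\le r)\tag{4.5}$$

*has a unique solution in power series of $t$ without constant term. The all-genus generating function of rooted labeled maps satisfies*

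$$E=\frac{S(u,v)}{t^2}-\frac1t\sum_kg_k\,{\rm res}\,L_0^k-S(p,q),\qquad\frac d{dt}(tE)=\frac{S(u,v)}{t^2}-S(p,q).\tag{4.6}$$

Unlike the recursion in Sect. 4.1 of [1], this system closes at fixed matrix sizes.

As an example, take quadrangulations, $g_k=\delta_{k,2}$. We have $(L_i^2)_+=D^2+2\,{\rm res}\,L_i$. Since $T_i=1+u_iD^{-1}+\cdots$, we also have ${\rm res}\,L_i={\rm res}\,L_{i-1}-\dot u_i$. The system is therefore

$$u_i=tp_i+t\big(u_i(\beta_i+\alpha_{i-1})-\dot u_i\big),\qquad v_i=tq_i+t\big(v_i(\beta_i+\alpha_i)+\dot v_i\big),\tag{4.7}$$

a form of the periodic dressing chain [18]. For $r=1$ it gives $E_1=p_1q_1t^4+\cdots$, in agreement with the expansion in Sect. 4.1 of [1].

### 4.2. Planar limit

At $1/N=0$ all dot derivatives vanish and the operators commute. Each $L_i$ becomes $x(D)$, and $L_i^k\langle w\rangle$ becomes $F_k(w)$. Theorem 1 and the Lemma then give:

**Theorem 2.** *Let $u,v$ be the power series solving*

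$$u_i=tp_i+t\sum_kg_k\,\varphi_{k,i}(u,v),\qquad v_i=tq_i+t\sum_kg_k\,\psi_{k,i}(u,v).\tag{4.8}$$

*This system has nonnegative coefficients. The planar series $E_0$ is given by (4.6), with ${\rm res}\,L_0^k$ replaced by the coefficient of $1/\zeta$ in the expansion of $x(\zeta)^k$ at infinity.*

For $r=1$, put $w=\zeta-\beta_1$. Then $x=(w+u_1)(w+v_1)/w$, and we recover the planar solution of Sect. 4.2 of [1], with $u_1,v_1$ in the role of $U_1,U_2$.

### 4.3. Product formulas

Take all $p_i=q_i=1$, and try $u_i=v_i=R$ in (4.8). Then $\alpha_i=rR$ and $\beta_i=(r+1)R$ for all $i$, so that $x=(w+R)^{r+1}/w^r$ with $w=\zeta-(r+1)R$. It follows that

$$\varphi_{k,i}=\psi_{k,i}=R^k\sum_{l=0}^{k-1}(-1)^{k-1-l}\binom{(r+1)k}l=\binom{(r+1)k-1}{k-1}R^k.$$

All $2r$ equations coincide, so by uniqueness the solution has this form, with

$$R=t+t\sum_kg_k\binom{(r+1)k-1}{k-1}R^k,\qquad\frac d{dt}(tE_0)=\frac{r(r+1)}2\Big(\frac{R^2}{t^2}-1\Big).$$

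A planar map with $n_k$ faces of degree $2k$ has $n=\sum kn_k$ edges and $V=n+2-\sum n_k$ vertices. By Lagrange inversion, the coefficient of $t^{n+2}\prod g_k^{n_k}$ in $R^2$ is

$$\frac{2\,(n+1)!}{V!}\prod_k\frac1{n_k!}\binom{(r+1)k-1}{k-1}^{n_k}.$$

Multiplying by $r(r+1)/2$ and dividing by $n+1$ gives (4.9) below.

Call a numbering of the vertices by $1,\dots,V$ *alternating* if every black vertex has a smaller number than its neighbors. For a fixed map, the number of labelings divided by $r^V/V!$ tends to the number of alternating numberings as $r\to\infty$. Indeed, the labelings with a repeated label number $O(r^{V-1})$. Taking this limit in (4.9) gives (4.10).

**Theorem 3.** *The number of rooted labeled bipartite planar maps with $n_k$ faces of degree $2k$ and labels in $\{1,\dots,r\}$ is*

$$r(r+1)\,\frac{n!}{V!}\prod_k\frac1{n_k!}\binom{(r+1)k-1}{k-1}^{n_k}.\tag{4.9}$$

*The number of rooted bipartite planar maps with these faces, equipped with an alternating numbering, is*

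$$n!\prod_k\frac1{n_k!}\Big(\frac{k^k}{k!}\Big)^{n_k}.\tag{4.10}$$

For $r=1$, (4.9) is Tutte's formula [3]. For a single face, (4.9) is the tree formula of Gu, Prodinger and Wagner [12], and (4.10) is the count $n^n$ of alternating plane trees [19].

### 4.4. Vertex-tricolored triangulations

Place a vertex of a third color and of weight $x_3$ in each face, and join it to all corners of that face. The choice $g_k=x_3$ for all $k$ then counts tricolored triangulations with labels on two of the three colors.

Differentiate (3.11) in $y$ and set $y=1$, which is legitimate because $u,v=O(t)$. With $\zeta=\zeta(1)$ this gives

$$1+\sum_{k\ge1}F_k(w)=\frac\Lambda{\zeta-w},\qquad\frac1\Lambda=x'(\zeta)=\sum_i\frac1{\zeta-\alpha_i}-\sum_i\frac1{\zeta-\beta_i}.$$

The system (4.8) becomes

$$tp_i=u_i-\frac{tx_3\Lambda\,u_i}{(\zeta-\beta_i)(\zeta-\alpha_{i-1})},\qquad tq_i=v_i-\frac{tx_3\Lambda\,v_i}{(\zeta-\beta_i)(\zeta-\alpha_i)}.\tag{4.11}$$

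By (3.9) and (3.10) at $y=1$, this is a rational system in the $X_i,Y_i$. For $r=1$ it reads $tp_1=X_1\big(1-Y_1-tx_3/(1-X_1-Y_1)\big)$, together with the symmetric equation. This is the system of [5] and of Sect. 5.3 of [1].

## 5. Large maps: critical behavior in every genus

Throughout this section we assume:

**(H)** All $p_i,q_i$ are positive. The $g_k$ are nonnegative, finitely many are nonzero, and $g_{k_0}>0$ for some $k_0\ge2$.

Let $d=\gcd\{k:g_k>0\}$.

### 5.1. The planar singularity

We follow the Drmota–Lalley–Woods argument for positive systems ([20], Sect. VII.6), spelling out what is needed in higher genus.

Collect the solution of (4.8) in a vector $U=(u,v)$. Put $c=(p,q)$, $\xi=1/t-g_1$ and $\Theta=\sum_{k\ge2}g_k(\varphi_k,\psi_k)$. The system and its Jacobian matrix are

$$\xi U=c+\Theta(U),\qquad J=\xi-\Theta'(U)=\frac{1-M(t)}t,\qquad M(t)=t\big(g_1+\Theta'(U(t))\big).\tag{5.1}$$

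The entries of $U/t$ and $M$ are series in $t^d$ with nonnegative coefficients. By the Lemma, every equation involves $u_1$ and $v_r$. The equation for $u_1$ involves every $v_j$, and the one for $v_r$ involves every $u_j$. So $M(t)$ is irreducible for $t>0$.

Let $\rho$ be the smallest radius of convergence of the components $U_a$. It is positive by the implicit function theorem. On $(0,\rho)$ the Lemma gives $U_a\ge tc_a$ and $U_a\ge tg_{k_0}U_a^{k_0}$. Hence $\rho$ and $U(\rho)$ are finite.

On the same interval, $(1-M)\,dU/dt=U/t$, and both vectors are positive. Thus $M(t)$ has spectral radius less than $1$. At $t=\rho$ the spectral radius equals $1$, since otherwise $U$ would be analytic at $\rho$, contradicting Pringsheim's theorem.

Each diagonal entry of $M$ contains $t^{k_0}$, and also $t^{k_0+k}$ whenever $g_k>0$. If $|t|\le\rho$ and $t^d\ne\rho^d$, we therefore have $|M(t)|\le M(\rho)$ entrywise, strictly on the diagonal. By the Perron–Frobenius theorem, $1-M(t)$ is invertible. So $U$ is analytic at all these points.

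At $t=\rho$, the matrix $J$ has a simple eigenvalue $0$, with positive left and right eigenvectors $\ell$ and $e$. Since $\ell\cdot U>0$, the nearby solutions $(U,\xi)$ of (5.1) form a smooth analytic curve. Expanding (5.1) to second order and pairing with $\ell$, we find in a local parameter $\delta$

$$U=U(\rho)+\delta e+O(\delta^2),\qquad\xi=\xi_c+\frac{\ell\cdot\Theta''(e,e)}{2\,\ell\cdot U}\,\delta^2+O(\delta^3),$$

where $\ell\cdot\Theta''(e,e)>0$. The small eigenvalue of $J$ is $-\delta\,\ell\cdot\Theta''(e,e)/(\ell\cdot e)+O(\delta^2)$. Thus $\xi$ has a nondegenerate critical point on the curve, and $\det J$ has a simple zero there.

This structure persists under small complex changes of $c$ and of finitely many $g_k$, and the critical value $\xi_c$ depends analytically on them. Put $\varepsilon=\xi-\xi_c$. Then $U$ is a convergent series in $\varepsilon^{1/2}$ with coefficients analytic in the parameters, and $\det J$ is $\varepsilon^{1/2}$ times an invertible such series.

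This local branch is still the continuation of the power series $U(t)$ for the perturbed parameters. To see this, apply the implicit function theorem along $[0,t_0]$, with $t_0$ slightly below $\rho$. For positive $c$, Pringsheim's theorem then gives $1/\rho=g_1+\xi_c$. Hence $\rho$ is analytic in $c$.

Finally, $U$ increases with $t$, while $e$ and the gradient of $S$ are positive. Therefore

$$S(U)=\omega_c-B\,\varepsilon^{1/2}+O(\varepsilon),\qquad B>0.\tag{5.2}$$

### 5.2. Higher genus

Expand the solution of (4.5) as $\sum_jN^{-j}U^{(j)}$, with $U^{(0)}=U$. The dot derivative is $-N^{-1}d/d\xi$. At order $N^{-j}$, the system expresses $JU^{(j)}$ as a polynomial in $g_2,g_3,\dots$, in $U^{(0)},\dots,U^{(j-1)}$, and in their $\xi$-derivatives. Since $dU/d\xi=-J^{-1}U$, induction shows that all components of $U^{(j)}$ lie in

$$\mathbb Q\big[\xi,\,g_2,g_3,\dots,\,U,\,1/\det J\big].\tag{5.3}$$

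By (4.6), each $E_h$ is thus a rational function of $t$, the weights and $U$.

For the full solution of (4.5), write

$$\omega=S(u,v)=t^2\Big(S(p,q)+\frac d{dt}(tE)\Big)=\sum_hN^{-2h}\omega_h.$$

Each $\omega_h$ lies in the ring (5.3). By Sect. 5.1, it is analytic for $|t|\le\rho$, $t^d\ne\rho^d$. Near $\rho$ it is a convergent Laurent series in $\varepsilon^{1/2}$, with finitely many negative powers and with coefficients analytic in $g_2,g_3$.

To find its leading term we use the KP equation, which is known to govern the asymptotic constants for unlabeled maps [21]. For every Schur function, $f=\log s_\lambda$ satisfies [16]

$$f_{g_1g_3}-f_{g_2g_2}=\tfrac12f_{g_1g_1}^2+\tfrac1{12}f_{g_1g_1g_1g_1}.$$

At the points (3.1) we have $\omega=f_{g_1g_1}$, by (3.6) and (4.3). Polynomiality in $p,q$ and the substitution (2.3) give, for all weights,

$$\big(\partial_{g_1}\partial_{g_3}-\partial_{g_2}^2\big)\omega=\partial_{g_1}^2\Big(\frac{\omega^2}2+\frac{\partial_{g_1}^2\omega}{12N^2}\Big).\tag{5.4}$$

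At each order in $1/N$, this identity continues analytically to the neighborhood of the singularity. There we use the coordinates $(\varepsilon,g_2,g_3)$, so that $\partial_{g_1}=-\partial_\varepsilon$. The operator on the left becomes $\theta\,\partial_\varepsilon^2+\mathcal D$, where $\mathcal D$ has order at most one in $\partial_\varepsilon$, and all coefficients are analytic and independent of $\varepsilon$.

In genus zero, (5.2) and the terms in $\varepsilon^{-3/2}$ give $\theta=\omega_c$. In genus $h\ge1$, (5.4) then reads

$$\partial_\varepsilon^2\big[(\omega_0-\omega_c)\,\omega_h+\Omega_h\big]=\mathcal D\omega_h,\qquad\Omega_h=\frac{\partial_\varepsilon^2\omega_{h-1}}{12}+\frac12\sum_{j=1}^{h-1}\omega_j\omega_{h-j}.\tag{5.5}$$

Define the Painlevé I numbers

$$\kappa_0=-1,\qquad\kappa_h=\frac{(5h-4)(5h-6)}{48}\,\kappa_{h-1}+\frac12\sum_{j=1}^{h-1}\kappa_j\kappa_{h-j}.\tag{5.6}$$

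We have $\kappa_1=1/48$, and so $\kappa_h>0$ for all $h\ge1$. We claim that

$$\omega_h\sim\kappa_hB^{1-h}\varepsilon^{(1-5h)/2}\qquad(h\ge1).\tag{5.7}$$

Assume this in genera $1,\dots,h-1$. Together with (5.2), it gives $\Omega_h\sim\kappa_hB^{2-h}\varepsilon^{1-5h/2}$. So $\partial_\varepsilon^2\Omega_h$ has exact order $-1-5h/2$ in $\varepsilon$, and in particular $\omega_h\ne0$.

Let $\nu$ be the least exponent in $\omega_h$ whose coefficient is not identically zero in $g_2,g_3$. The other two terms of (5.5) are $O(\varepsilon^{\nu-3/2})$ and $O(\varepsilon^{\nu-1})$. This forces $\nu\le(1-5h)/2\le-2$. The term $\partial_\varepsilon^2[(\omega_0-\omega_c)\omega_h]$ then has exact order $\nu-3/2$, and only $\partial_\varepsilon^2\Omega_h$ can cancel it. Matching exponents and coefficients gives (5.7).

The function $\omega_h/t^2$ is a series in $t^d$ with a single dominant singularity in that variable. For $n\ge1$, its coefficient of $t^n$ is $(n+1)[t^n]E_h$. Also $\varepsilon\sim(1-t/\rho)/\rho$. The transfer theorem ([20], Chap. VI) applied to (5.2) and (5.7) now gives the following, with $\eta=\rho B^{-2/5}$.

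**Theorem 4.** *Assume (H). For every $h\ge0$, the series $E_h$ is a rational function of $t$ and of the planar series (4.8), hence algebraic. As $n\to\infty$ through multiples of $d$,*

$$[t^n]E_h\ \sim\ \frac{d\,\kappa_h}{\Gamma\big(\frac{5h-1}2\big)}\,(\eta\,n)^{5(h-1)/2}\,\rho^{-n}.\tag{5.8}$$

*The constants $\rho,\eta>0$ do not depend on $h$, and $\rho$ is real-analytic in $(p,q)$ on all of $(0,\infty)^{2r}$.*

As a check, take plain quadrangulations with $f=n/2$ faces. Here $\rho=12^{-1/2}$ and $B=2\cdot3^{-5/4}$. Then (5.8) gives $\frac2{\sqrt\pi}f^{-5/2}12^f$ in genus zero and $\frac1{24}12^f$ in genus one, which are the classical values.

## 6. Hard particles on random tessellations

Take $r=2$. Call a black vertex occupied if its label is $2$, and a white vertex occupied if its label is $1$. The only forbidden edges are those joining two occupied vertices. With $p_1=q_2=1$ and $p_2=q_1=z$, labelings are exactly hard-particle configurations with activity $z$.

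At $z=1$, we divide (4.9) for $r=2$ by its value for $r=1$. The mean number of independent sets in a uniform rooted bipartite planar map with $n_k$ faces of degree $2k$ is therefore exactly

$$3\prod_k\left[\binom{3k-1}{k-1}\Big/\binom{2k-1}{k-1}\right]^{n_k}.\tag{6.1}$$

For quadrangulations with $f$ faces this is $3\,(5/3)^f$.

For general $z>0$, assume (H), and draw a configuration of genus $h$ with $n$ edges with probability proportional to its weight. By (5.8), $1/n$ times the logarithm of the Laplace transform of the numbers of vertices of each type converges to $\log\rho(c)-\log\rho(ce^s)$, where $s$ is the vector of Laplace variables. This limit is differentiable at $s=0$. By Chernoff's bound, the number of vertices of type $a$, divided by $n$, converges in probability to $-c_a\,\partial\log\rho/\partial c_a$. Exchanging black and white preserves the weights, so the two sublattices have the same limiting occupation. We have proved:

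**Theorem 5.** *Consider hard particles on bipartite maps of any fixed genus $h$, with face weights as in (H). For every $z>0$:*

1. *the free energy $-\log\rho$ is analytic in $z$;*
2. *the counting exponent is $5(h-1)/2$, that of pure gravity;*
3. *the numbers of occupied black and white vertices differ by $o(n)$ in probability.*

For hard squares, $g_k=\delta_{k,2}$, the solution is fully explicit. By symmetry, the planar series satisfy $v_2=u_1$ and $v_1=u_2$. The planar limit of (4.7) and (4.6) is

$$u_1=t+tu_1(3u_1+2u_2),\qquad u_2=tz+tu_2(4u_1+u_2),\qquad\frac d{dt}(tE_0)=\frac{u_1^2+2u_1u_2}{t^2}-1-2z.\tag{6.2}$$

It gives

$$E_0=(2+6z+2z^2)\,t^2+(9+36z+26z^2+4z^3)\,t^4+\cdots.$$

The second term can be checked by hand. Among the nine rooted quadrangulations with two faces, the underlying simple graph is a star four times, a path four times and a 4-cycle once.

The Perron vector at $t=\rho$ shares the symmetry, so the Jacobian of the two equations in (6.2) vanishes there. With $y_i=\rho\,u_i(\rho)$ we get

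$$\rho^2=y_1(1-3y_1-2y_2),\qquad\rho^2z=y_2(1-4y_1-y_2),\qquad(1-6y_1-2y_2)(1-4y_1-2y_2)=8y_1y_2.$$

Put $\sigma=(1-2y_2)/(2y_1)$. The diagonal entry $6y_1+2y_2$ of the reduced matrix $M(\rho)$ is smaller than its Perron eigenvalue $1$, so $\sigma>3$. The third equation gives

$$y_1=\frac1{\sigma^2-3\sigma+6},\qquad y_2=\frac{(\sigma-2)(\sigma-3)}{2(\sigma^2-3\sigma+6)}.$$

The activity, the growth rate per face and the number of particles per face are then

$$z=\frac{(\sigma+1)(\sigma-2)^2(\sigma-3)}{4(2\sigma-3)},\qquad\rho^{-2}=\frac{(\sigma^2-3\sigma+6)^2}{2\sigma-3},\qquad z\frac{d\log\rho^{-2}}{dz}=\frac{(\sigma+1)(\sigma-2)(\sigma-3)}{(\sigma-1)(\sigma^2-3\sigma+6)}.\tag{6.3}$$

The first formula is a bijection from $(3,\infty)$ onto $(0,\infty)$, because

$$\frac{d\log z}{d\sigma}=\frac{6(\sigma-1)(\sigma^2-3\sigma+1)}{(\sigma+1)(\sigma-2)(\sigma-3)(2\sigma-3)}>0.$$

At $z=1$ we have $\sigma=4$. The density is $1/3$ and the growth rate is $20=12\cdot\frac53$, in agreement with (6.1). As $z\to\infty$ the density tends to $1$, and it stays equally shared between the two sublattices. The lattice makes room for the particles by gathering its edges on a few empty vertices of high degree, which cannot happen on the cubic maps of [8].

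The model of Sect. 6.2 of [1] allows three different weights for squares carrying zero, one or two particles. Hard squares proper correspond to equal weights, and Theorem 5 shows that the expected crystallization does not occur there. Unequal weights add an interaction across the diagonals of the squares. That case is not a staircase model, and our results do not decide whether such an interaction restores an Ising point.
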